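# Negatively curved minimal surfaces of every large genus in round and nearly round spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the round $\mathbb S^4$ contains closed embedded minimal surfaces with everywhere negative Gaussian curvature in every sufficiently large genus, and that their number grows at least linearly with the genus. All Jacobi fields of our surfaces come from rotations. As a consequence, such surfaces exist for every metric sufficiently close to the round metric on $\mathbb S^n$, $n\ge4$. This answers two questions of Caniato.

## 1. Introduction

Problem 101 in Yau's list [Y] asks for a closed minimal surface of negative Gaussian curvature in a round sphere. There is none in $\mathbb S^3$ (Lawson [L]), and none of constant curvature in any sphere (Bryant [B]). Building on work of Song [S], Ancona, Labourie, Roig-Sanchis and Toulisse [ALRT] found immersed examples in spheres of large dimension.

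The best previous result is due to Caniato [C]. For each large integer $m$ he constructs an embedded example in $\mathbb S^4$ of genus $m^2+1$, with area tending to $4\pi^2$. These genera have density zero, and the construction depends on the symmetries of the round metric. In [C, §1.3] he asks whether every sufficiently large genus occurs, and whether examples exist for all metrics near the round one. The second problem is a case of a question of Song about arbitrary closed manifolds of dimension at least four. We answer both.

**Theorem A.** There are $\gamma_0,c,C>0$ with the following property. For every integer $\gamma\ge\gamma_0$, the unit sphere $\mathbb S^4$ contains at least $c\gamma$ pairwise noncongruent closed, connected, orientable, embedded minimal surfaces $\Sigma$ of genus $\gamma$ such that:

1. $K_\Sigma<0$ everywhere;
2. $ce^{-\gamma/\pi}\le 4\pi^2-\operatorname{Area}(\Sigma)\le Ce^{-\gamma/\pi}$;
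3. for every $n\ge4$, every Jacobi field of $\Sigma\subset\mathbb S^4\subset\mathbb S^n$ is the normal part of a Killing field of $\mathbb S^n$.

**Theorem B.** For every $\gamma\ge\gamma_0$ and $n\ge4$, the round metric on $\mathbb S^n$ has a $C^4$-neighbourhood in which every smooth metric admits a closed embedded minimal surface of genus $\gamma$ with everywhere negative Gaussian curvature.

The constant $\gamma_0$ is not explicit, and the neighbourhood depends on $\gamma$ and $n$. We do not settle Song's question for general metrics.

**Method and credit.** The geometric ansatz is Caniato's. One doubles the Clifford torus in the direction orthogonal to the $\mathbb S^3$ containing it, and compares the curvature with the Hessian of a Green function. This builds on the doublings of Kapouleas–Yang [KY] and Kapouleas–McGrath [KM1, KM2]; the latter also use non-square arrays of necks in $\mathbb S^3$. We add three ingredients.

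- We place the necks along a finite subgroup of arbitrary order. This destroys the symmetry that [C] uses to control the second normal direction. We replace it by an energy estimate.
- We analyse the Jacobi operator on all normal fields, symmetric or not, one character of the subgroup at a time.
- The modes that slide the necks are governed by a Coulomb-type matrix (compare Chu–Stern [CS]). We prove that it is positive definite for nearly hexagonal arrays, using a quantitative form of Tkachenko's stability theorem for vortex lattices [T].

Nondegeneracy of a different doubling, in $\mathbb S^3$, was proved by Kapouleas–Zou [KZ]. Beyond standard material, the only result we use without proof is the equidistribution of Hecke points, stated in §8.

## 2. Lattices and Green functions

Let $\Lambda_0=\sqrt2\pi\mathbb Z^2$ and $T=\mathbb R^2/\Lambda_0$. The *shape* of a lattice is its class modulo rotations and dilations. Fix a compact set $\mathcal K$ of shapes. Let $\Lambda\supset\Lambda_0$ be a lattice of index $N$ with shape in $\mathcal K$. Throughout, $N$ is large, and the constants $c,C>0$ depend only on $\mathcal K$. We write $\tilde O(w)$ for $O(N^Cw)$.

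Put
$$L=\Lambda/\Lambda_0,\qquad r(x)=\operatorname{dist}(x,\Lambda),\qquad \mu=\frac{2\pi}{\operatorname{Area}(\mathbb R^2/\Lambda)}=\frac N\pi .$$
Let $5d$ be the length of a shortest nonzero vector of $\Lambda$. Then $d\asymp N^{-1/2}$ and $r\le Cd$.

Let $\Lambda^*=\{q:q\cdot\Lambda\subset2\pi\mathbb Z\}$, with Voronoi cell $\mathfrak B$. A function has *momentum* $k$ if $w(x+p)=e^{ik\cdot p}w(x)$ for all $p\in\Lambda$. Every character of $L$ is represented by some $k\in\sqrt2\mathbb Z^2\cap\mathfrak B$. We always choose momenta in this set, so $|k|^2$ is an even integer.

For $k$ in or near $\mathfrak B$ and $0\le\lambda\le4$, define
$$G_{k,\lambda}(x)=\mu\sum_{q\in\Lambda^*\setminus0}\frac{e^{i(k+q)\cdot x}}{\lambda-|k+q|^2},\qquad \delta^k=\sum_{p\in\Lambda}e^{ik\cdot p}\delta_p .$$
By Poisson summation,
$$(\Delta+\lambda)G_{k,\lambda}=2\pi\delta^k-\mu e^{ik\cdot x}.$$

**Lemma 1.** The following hold for $k\in\mathfrak B$.

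(a) $|G_{k,\lambda}|\le C(1+|\log(r/d)|)$. As $x\to0$, we have $G_{k,\lambda}=\log|x|+R(k,\lambda)+o(1)$, where $R(k,\lambda)=-\log d+O(1)$.

(b) $S_k=G_{k,2}-G_{0,2}$ is smooth on $|x|<3d$. Write $\nabla S_k(0)=i\alpha_k$ and $D^2S_k(0)=E_k$. Then $S_k(0),\alpha_k,E_k$ are real, and
$$|S_k(0)|\le C,\qquad|\alpha_k|\le C|k|,\qquad|E_k|\le C|k|^2.$$

(c) If $|k|^2=2$, then $R(0,2)-R(k,4)\ge c/N$.

*Proof.* Dilate the plane by $1/d$. The parameters become $(\Lambda/d,dk,d^2\lambda)$ and stay in a compact set. Since $|k+q|\ge|q|/2$, the denominators have modulus at least $c|q|^2$. So the rescaled $G_{k,\lambda}$ is bounded in $L^2_{\rm loc}$ and, as a distribution, depends smoothly on the parameters.

The Bessel series gives a radial solution of $(\Delta+\lambda)\Gamma_\lambda=2\pi\delta_0$ with
$$\Gamma_\lambda=\log(r/d)+O\big(r^2(1+|\log(r/d)|)\big).$$
Interior estimates bound all rescaled derivatives of $G_{k,\lambda}$ away from $\Lambda$, and of $G_{k,\lambda}-\Gamma_\lambda$ near $0$. This gives (a).

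On $|x|<3d$ we have $(\Delta+2)S_k=\mu(1-e^{ik\cdot x})$. Hence the rescaled $S_k$ is jointly smooth in $x$ and the parameters. Now (b) follows from $S_0=0$ and $S_{-k}(x)=S_k(-x)=\overline{S_k(x)}$.

For (c), the Fourier series of $G_{0,2}-e^{-ik\cdot x}G_{k,4}$ converges absolutely. With $D_q=|q|^2-2$, pairing $q$ with $-q$ gives
$$R(0,2)-R(k,4)=\mu\sum_{q\ne0}\Big(\frac1{D_q+2k\cdot q}-\frac1{D_q}\Big)\ge\mu\sum_{q\neq0}\frac{4(k\cdot q)^2}{D_q^3}.$$
Some $q$ satisfies $|q|\le C\sqrt N$ and $|k\cdot q|\ge c\sqrt N$, and its term alone is at least $c/N$. ∎

Define
$$\Phi=\frac\mu2+G_{0,2},\qquad -\log\varepsilon=\frac\mu2+R(0,2),\qquad \tau=2\varepsilon\asymp N^{-1/2}e^{-N/2\pi}.\tag{1}$$
In particular $\tilde O(\tau^s)\to0$ for every fixed $s>0$.

The function $\Phi$ is real, even and $\Lambda$-periodic, and $(\Delta+2)\Phi=2\pi\delta^0$. By the preceding proof, $\Phi=\log(r/\varepsilon)+O(1)$ and $r^j|D^j\Phi|\le C_j$ for $j\ge1$. Since $G_{0,2}-\Gamma_2$ is even and $\log(d/\varepsilon)\le CN$, we also have
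$$\Phi=\log(r/\varepsilon)+\mathcal E,\qquad r^j|D^j\mathcal E|\le C_jNr^2\quad(\varepsilon\le r\le2d,\ j\ge0).\tag{2}$$

## 3. The approximate surface

Let $M$ be the double of $\Omega=\{x\in T:r\ge\varepsilon\}$ along its boundary. It is a closed orientable surface of genus $N+1$. On the neck $\{r\le2d\}$ at $p\in L$, use coordinates
$$x=p+\varepsilon e^{|t|}e_\theta,\qquad e_\theta=(\cos\theta,\sin\theta),$$
with $t>0$ on the upper sheet and $t<0$ on the lower. A function on $M$ is called *even* or *odd* according to its behaviour under exchange of the sheets.

Let $\chi$ be a fixed cutoff function of $r/d$, equal to $1$ for $r\le d/2$ and to $0$ for $r\ge d$. Set
$$g_0=(1+\chi\varepsilon^2/r^2)^2|dx|^2,\qquad\rho=\chi\,(r+\varepsilon^2/r)+(1-\chi)d,\qquad\hat g=\rho^{-2}g_0 .$$
On $r\le d/2$ we have $\rho=\tau\cosh t$ and $\hat g=dt^2+d\theta^2$. Everywhere, $\rho\asymp r$ and $\tau\le\rho\le CN^{-1/2}$. The metric $\hat g$ has uniformly bounded geometry and area $O(N^2)$.

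Write $\|\cdot\|_j$ for the $C^{j,1/2}(M,\hat g)$ norm. In this section, $O$-estimates for tensors refer to $\hat g$ and hold also for their $\hat g$-derivatives of each fixed order.

Define $Y=(y,z):M\to T\times\mathbb R$, with $y$ even and $z$ odd, by the following formulas on the upper sheet:
$$y=x+\chi\frac{\varepsilon^2}{r}e_\theta,\qquad z=\begin{cases}\tau(t+\vartheta(t)\mathcal E)&\text{for }0\le t\le2,\\ \tau\Phi&\text{elsewhere.}\end{cases}$$
Here $\vartheta$ is a cutoff with $\vartheta=0$ for $t\le1$ and $\vartheta=1$ for $t\ge2$.

For $|t|\le1$, $Y$ is the catenoid $(p+\tau\cosh t\,e_\theta,\tau t)$. On the part $r\ge e^{1/2}\varepsilon$ of the upper sheet, $z\ge c\tau$ and $x\mapsto y$ is uniformly bi-Lipschitz. Thus $Y$ is an embedding. Let $(\nu_h,\nu_3)$, where $\nu_h=(\nu_1,\nu_2)$, be its Euclidean unit normal, pointing up on the upper sheet.

In $\mathbb C^2\oplus\mathbb R$ put
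$$f(y)=\tfrac1{\sqrt2}\big(e^{i\sqrt2y_1},e^{i\sqrt2y_2},0\big),\qquad \mathbf n(y)=\tfrac1{\sqrt2}\big(e^{i\sqrt2y_1},-e^{i\sqrt2y_2},0\big).$$
The map $\mathcal F(y,z)=\operatorname{sech}z\,f(y)+\tanh z\,e_5$ embeds $T\times\mathbb R$ in $\mathbb S^4$. It has unit normal $\mathbf n$ and induced metric $\operatorname{sech}^2z\,(|dy|^2+dz^2)$. Let $X_0=\mathcal F\circ Y$, and let $\nu$ be the unit vector in the direction $d\mathcal F(\nu_h,\nu_3)$. Then $(\nu,\mathbf n)$ is an orthonormal normal frame of $X_0$.

Let $\mathcal G$ be the group generated by $L$, the map $x\mapsto-x$, and the exchange of sheets. These act on $\mathbb S^4$ by rotations, complex conjugation and $x_5\mapsto-x_5$, respectively. The maps $X_0,\nu,\mathbf n$ are $\mathcal G$-equivariant.

For any surface in the unit sphere, the normal linearisation of the mean curvature vector $H$ is
$$J=\Delta^\perp+2+\sum_{i,j}\langle \mathrm{II}_{ij},\cdot\rangle \mathrm{II}_{ij}.$$
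Our model operators are
$$P_1=\Delta_{\hat g}+2\rho^2+2\tau^2/\rho^2,\qquad P_2=\Delta_{\hat g}+4\rho^2,\qquad P_3=\Delta_{\hat g}+2\rho^2 .$$

**Lemma 2.** Let $g$ be the metric induced by $X_0$, and $K_0$ its curvature.

(a) $\rho^{-2}g=\hat g+\tilde O(\tau^2)$.

(b) $\rho^2\langle H,\nu\rangle=\tilde O(\tau^3)$ and $\rho^2\langle H,\mathbf n\rangle=\chi\tau^2\cos2\theta+O(N\tau^2\rho^2)$.

(c) In the frame $(\nu,\mathbf n)$, the operator $\rho^2J-\operatorname{diag}(P_1,P_2)$ has coefficients $\tilde O(\tau)$.

(d) $-K_0\asymp\tau^2/\rho^4$.

(e) $\operatorname{Area}(X_0)=4\pi^2-\pi N\tau^2+\tilde O(\tau^4)$.

*Proof.* Let $g_E$, $\mathcal S$ and $H_E=\operatorname{tr}\mathcal S$ be the Euclidean metric, shape operator and mean curvature of $Y$.

On $r\le d/2$, (2) shows that $Y$ differs from the catenoid by a vertical displacement $O(N\tau\rho^2)$. The catenoid has metric $g_0$, horizontal normal component $-(\tau/\rho)e_\theta$, and principal curvatures $\pm\tau/\rho^2$. On $r\ge d/2$ we have $N\rho^2\asymp1$ and $y-x=O(\tau^2/d)$. Everywhere, $dz=O(\tau)$ and $z=O(N\tau)$. Consequently, on all of $M$,
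$$\rho^{-2}g_E=\hat g+O(N\tau^2),\qquad \nu_h=-\chi\frac\tau\rho e_\theta+O(N\tau\rho),\qquad \rho^2|\mathcal S|^2=\frac{2\tau^2}{\rho^2}+O(N\tau^2).\tag{3}$$
Also $\nu_h=O(\tau/\rho)$, $\mathcal S=O(\tau/\rho^2)$ and $z\nu_h=O(\tau)$. Since $g=\operatorname{sech}^2z\,g_E$, (a) follows.

By the conformal change formula, the shape operator of $X_0$ in the direction $\nu$ is $\cosh z\,(\mathcal S+\nu_3\tanh z\,I)$. Hence
$$\langle H,\nu\rangle=\cosh z\,(H_E+2\nu_3\tanh z).\tag{4}$$
From the definitions,
$$\Delta_{g_0}y=\tilde O(\tau^2),\qquad \Delta_{g_0}z+2z=\tilde O(\tau^3/\rho^2).\tag{5}$$
Indeed, $y$ is harmonic on $r\le d/2$, we have $(\Delta+2)z=0$ outside $|t|\le2$, and $\rho\asymp\tau$ on $|t|\le2$. By (3),
$$H_E=\nu_h\cdot\Delta_{g_0}y+\nu_3\Delta_{g_0}z+O(N\tau^3/\rho^2).$$
With (4) and (5), this proves the first part of (b).

Differentiating $\mathbf n$ gives
$$\langle \mathrm{II},\mathbf n\rangle=-\operatorname{sech}z\,(dy_1^2-dy_2^2),\qquad\langle\nu,d\mathbf n\rangle=\nu_1dy_1-\nu_2dy_2=O(\tau).$$
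Thus $\langle H,\mathbf n\rangle=\cosh z\,(\nu_1^2-\nu_2^2)$, and (3) gives the second part of (b). Moreover $|\langle \mathrm{II},\mathbf n\rangle|_g^2=\cosh^2z\,(2+O(\tau^2/\rho^2))$. The $g$-inner product of the two components of $\mathrm{II}$ is $O(\tau/\rho^2)$. Substituting into $J$ proves (c).

The conformal change formula for curvature, together with $\Delta_{g_E}z=H_E\nu_3$ and (4), gives
$$K_0=|\nu_h|^2-\tfrac12\cosh^2z\,|\mathcal S|^2+\tfrac12\cosh z\,H_E\langle H,\nu\rangle .$$
The first and last terms are $O(N^{-1}\tau^2/\rho^4)$. So (d) follows once we show $|\mathcal S|\ge c\tau/\rho^2$. Where $N\rho^2$ is below a small constant, this follows from (3). Elsewhere $|z|\ge cN\tau$ and $|\nu_3|\ge\frac12$, so (4) and (b) give $|H_E|\ge cN\tau\ge c'\tau/\rho^2$.

By (a), the area equals the Dirichlet energy up to $\tilde O(\tau^4)$. Expanding $\operatorname{sech}^2z$,
$$\operatorname{Area}(X_0)=\int_\Omega|Dy|^2dx-\int_\Omega z(\Delta_{g_0}z+2z)\,dA_{g_0}+\tilde O(\tau^4).$$
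The second integral is $\tilde O(\tau^4)$ by (5). The function $|Dy|^2-2\det Dy$ equals $4\varepsilon^4/r^4$ on $r\le d/2$ and is $\tilde O(\tau^4)$ elsewhere. So the first integral is $2(2\pi^2-\pi N\tau^2)+\pi N\tau^2+\tilde O(\tau^4)$, which proves (e). ∎

## 4. Linear theory

Call a complex function $w$ on $M$ *pure* if it has a momentum $k$ and is even or odd. On the neck at $0$, let $w_{\rm av}(t)$ be its circular average. Put
$$\mathbf m(w)=\frac1\pi\int_0^{2\pi}w(0,\theta)e_\theta\,d\theta\in\mathbb C^2,\qquad \Pi_\lambda(w)=\sum_{k'\in\sqrt2\mathbb Z^2,\ |k'|^2=\lambda}\Big|\int_\Omega we^{-ik'\cdot x}dx\Big| .$$
The last integral is over the upper sheet. For $\lambda=2$ and $\lambda=4$ the sum has four terms.

To each operator $P$ and pure function $w$ we attach the following data.

| $P$, parity | $\lambda$ | $w_0(t)$ | $A$ | $B$ | $[w]$ |
|---|---|---|---|---|---|
| $P_1$, even | 2 | $w_{\rm av}(0)(1-t\tanh t)$ | $-w_{\rm av}(0)$ | $w_{\rm av}(0)$ | $\lvert\mathbf m(w)\rvert$ |
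| $P_1$, odd | 2 | $w_{\rm av}'(0)\tanh t$ | $0$ | $w_{\rm av}'(0)$ | $\Pi_2(w)$ |
| $P_2$, even | 4 | $w_{\rm av}(0)$ | $0$ | $w_{\rm av}(0)$ | $\Pi_4(w)$ |
| $P_2$, odd | 4 | $w_{\rm av}'(0)\,t$ | $w_{\rm av}'(0)$ | $0$ | $0$ |
| $P_3$, even | 2 | $w_{\rm av}(0)$ | $0$ | $w_{\rm av}(0)$ | $\Pi_2(w)$ |
| $P_3$, odd | 2 | $w_{\rm av}'(0)\,t$ | $w_{\rm av}'(0)$ | $0$ | $\lvert A\rvert$ if $k=0$, else $0$ |

In each row, $w_0$ is asymptotic to $At+B$ as $t\to+\infty$. The next lemma replaces the necks by point sources.

**Lemma 3.** Let $w$ be pure and $Pw=\rho^2F+\varphi$, where $F$ has the same momentum and parity as $w$ and is supported in $\{d\le r\le2d\}$. Put $\eta=\|\varphi\|_0+\tau^{1/4}\|w\|_2$. Then
$$|w|=\tilde O(|A|+|B|+[w]+\eta)\quad\text{on }\{r\le e\,\varepsilon^{3/4}\}.\tag{6}$$
Moreover, there is a function $\tilde w$ on $T\setminus L$ of momentum $k$ such that:

- $\tilde w=w$ on the part $r\ge e\,\varepsilon^{3/4}$ of the upper sheet;
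- $\tilde w=A\log(r/\varepsilon)+B$ for $|x|\le\varepsilon^{3/4}$;
- $(\Delta+\lambda)\tilde w=2\pi A\delta^k+F+h$, where $\|h\|_{L^1}+\|G_{k,\lambda}*h\|_{L^\infty}=\tilde O(\eta)$.

The convolution is over one cell of $\Lambda$.

*Proof.* Let $\ell=\frac14\log(1/\varepsilon)\asymp N$. On $|t|\le2\ell$ we have $\rho^2\le C\tau$. Hence
$$(\partial_t^2+\partial_\theta^2+\kappa\operatorname{sech}^2t)w=O(\eta)\quad\text{in }C^{0,1/2},$$
where $\kappa=2$ for $P_1$ and $\kappa=0$ otherwise. We separate angular modes.

*Mode zero.* The function $w_0$ solves the homogeneous equation and has the Cauchy data of $w_{\rm av}$ at $0$. Homogeneous solutions grow at most linearly, so $w_{\rm av}=w_0+\tilde O(\eta)$.

*Modes $\pm1$ when $\kappa=2$.* Let $v(t)$ be such a coefficient. The homogeneous equation has the solution $\operatorname{sech}t$. The Wronskian $\operatorname{sech}^2t\,(v\cosh t)'$ has derivative $O(\eta\operatorname{sech}t)$, and is $O(e^{-2\ell}\|w\|_2)$ at $t=2\ell$. Integrating first from $2\ell$ and then from $0$, and using parity, we get
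$$|v(t)-v(0)\operatorname{sech}t|\le C\big(\eta+e^{|t|-2\ell}\|w\|_2\big).$$

*Remaining modes.* Let $v(t)$ now be their combined $L^2(d\theta)$ norm. Then $v''\ge v-C\eta$ wherever $v>0$. The maximum principle gives $v\le C(\eta+e^{|t|-2\ell}\|w\|_2)$.

Since $e^{-\ell}\le\tau^{1/4}$, interior estimates now give
$$w=w_0+\tfrac\kappa2\,\mathbf m(w)\cdot e_\theta\operatorname{sech}t+\tilde O(\eta)\quad\text{in }C^2(\{|t|\le\ell+1\}).$$
As $\mathbf m(w)=0$ for odd $w$, this proves (6). It also shows that $w=At+B+\tilde O(\eta)$ in $C^2$ on $\ell\le t\le\ell+1$. Define $\tilde w$ by interpolating there between $At+B$ and $w$ with a cutoff, and extend to the other necks with momentum $k$.

On $r\ge\varepsilon^{3/4}$, the coefficients of $P-\rho^2(\Delta+\lambda)$ are $O(\tau^{1/2})$, so $|h|=\tilde O(\eta)r^{-2}$. On $r\le\varepsilon^{3/4}$ we have $|h|\le C\|w\|_2(1+|\log(r/\varepsilon)|)$. Integrating these bounds, and using Lemma 1(a), gives the estimates for $h$. ∎

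We record a consequence. Suppose $U$ has momentum $k$ and
$$(\Delta+\lambda)U=2\pi(A\delta^k-a\cdot\nabla\delta^k)+h,$$
with $h$ as in Lemma 3 and $a\in\mathbb C^2$. Comparing Fourier coefficients gives a number $\beta$ such that
$$U=\beta e^{ik\cdot x}+AG_{k,\lambda}-a\cdot\nabla G_{k,\lambda}+\tilde O(\eta),\qquad(\lambda-|k|^2)\beta=\mu(A-ia\cdot k)+\tilde O(\eta).\tag{7}$$
The first error is uniform in $x$.

**Lemma 4.** For $P\in\{P_1,P_2,P_3\}$ and pure $w$, we have $\|w\|_2=\tilde O(\|Pw\|_0+[w])$.

*Proof.* Apply Lemma 3 with $F=0$, and (7) with $U=\tilde w$ and $a=0$. Let $x\to0$ and use (1). With $D=R(0,2)-R(k,\lambda)=O(1)$, we obtain
$$\beta=B+(\mu/2+D)A+\tilde O(\eta),\qquad(\lambda-|k|^2)\beta=\mu A+\tilde O(\eta).$$
We claim that $|A|+|B|+|\beta|=\tilde O(\eta+[w])$.

In the three rows with $A=0$, it suffices to bound $\beta$. If $|k|^2\ne\lambda$, use the second equation. If $|k|^2=\lambda$, use $\int_\Omega we^{-ik\cdot x}dx=2\pi^2\beta+\tilde O(\eta)$.

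In the other three rows it suffices to bound $A$. Put $D'=D-1$ for $P_1$, and $D'=D$ otherwise. Eliminating $\beta$ gives $\Theta A=\tilde O(\eta)$, where
$$\Theta=(\lambda-2-|k|^2)\frac\mu2+(\lambda-|k|^2)D'.$$
If $|k|^2\ne\lambda-2$, then $|\Theta|\ge\mu/2$. Three cases remain:

- $P_1$, even, $k=0$: here $\Theta=-2$.
- $P_2$, odd, $|k|^2=2$: here $\Theta=2D\ge c/N$ by Lemma 1(c).
- $P_3$, odd, $k=0$: here $|A|=[w]$.

This proves the claim. By (6) and (7), $\sup|w|=\tilde O(\eta+[w])$. Schauder estimates give the same bound for $\|w\|_2$. Finally, absorb the term $\tilde O(\tau^{1/4})\|w\|_2$. ∎

## 5. Existence and negative curvature

**Proposition 5.** For large $N$ there is a $\mathcal G$-equivariant minimal embedding $X:M\to\mathbb S^4$ with
$$\|X-X_0\|_4=\tilde O(\tau^2),\qquad -K\asymp\tau^2/\rho^4,\qquad\operatorname{Area}(X)=4\pi^2-\pi N\tau^2+\tilde O(\tau^4).$$

*Proof.* **Step 1: minimality.** A $\mathcal G$-invariant function $w$ is even and has momentum $0$. It satisfies $\mathbf m(w)=0$ by invariance under $x\mapsto-x$, and $\Pi_4(w)=0$ by invariance under $L$. By Lemma 4, the self-adjoint elliptic operators $P_1,P_2$ are injective, hence invertible, on invariant functions. By Schauder estimates, their inverses $C^{2,1/2}\to C^{4,1/2}$ have norm $\tilde O(1)$. By Lemma 2(c), the same holds for $\rho^2J$.

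For $V=u\nu+b\,\mathbf n$ with $u,b$ real and invariant, put
$$X_V=\frac{X_0+V}{|X_0+V|},\qquad\mathcal H(V)=\rho^2\big(\langle H_{X_V},\nu\rangle,\langle H_{X_V},\mathbf n\rangle\big)=\mathcal H(0)+\rho^2JV+Q(V).$$

On a $\hat g$-ball of fixed radius where $\rho\asymp\rho_0$, dilate $\mathbb R^5$ by $1/\rho_0$. The dilated $X_0$ has uniformly bounded derivatives and a uniformly nondegenerate metric. Thus $\mathcal H(V)/\rho_0$ is a uniformly smooth function of the 2-jet of $V/\rho_0$, as long as this jet is small. Since $\rho_0\ge c\tau$, for $\|V\|_4,\|V'\|_4\le c\tau$ we get
$$\|Q(V)-Q(V')\|_2\le C\tau^{-1}(\|V\|_4+\|V'\|_4)\|V-V'\|_4 .$$
In this range $X_V$ is an immersion whose normal planes are close to those of $X_0$. So it is minimal exactly when $\mathcal H(V)=0$.

By Lemma 2(b), $\|\mathcal H(0)\|_2\le C\tau^2$. The contraction principle gives a solution with $\|V\|_4=\tilde O(\tau^2)$, which is smooth by elliptic regularity. Put $X=X_V$. The equation now reads
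$$P_1u=\tilde O(\tau^3),\qquad P_2b=-\chi\tau^2\cos2\theta+O(N\tau^2\rho^2)+\tilde O(\tau^3),\tag{8}$$
with errors measured locally in $C^{0,1/2}$. In particular $\|u\|_2=\tilde O(\tau^3)$.

**Step 2: embeddedness and area.** Suppose two points have the same image under $X$. Their images under $Y$ are then $\tilde O(\tau^2)$ apart. If one of them has $|t|\le\frac12$, both lie in the same exact catenoid $|t|\le1$. Otherwise both have $|z|\ge c\tau$, so they lie on the same sheet, where $y$ is bi-Lipschitz. In either case their $\hat g$-distance is $\tilde O(\tau)$. On small $\hat g$-balls the dilated $X$ is $C^1$-close to an affine injection, so the two points coincide.

The first variation of area in the direction $V$ is $\tilde O(\tau^4)$ by Lemma 2(b). The remainder is at most $C\int(|V|^2+|\hat\nabla V|^2)\,dA_{\hat g}=\tilde O(\tau^4)$. Lemma 2(e) gives the area formula.

**Step 3: a sharper bound for $b$.** We claim that
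$$\rho|b|+|\hat\nabla b|+|\hat\nabla^2b|\le C\sqrt N\tau^2 .\tag{9}$$
Work on the cell $(\Omega/L,g_0)$, whose area is comparable to $1/N$. Being even, $b$ satisfies the Neumann condition on the boundary. By (8),
$$\Delta_{g_0}b+4b=-\chi\tau^2\rho^{-2}\cos2\theta+O(N\tau^2)+\tilde O(\tau^3\rho^{-2}).\tag{10}$$
Integrating shows that the mean $b_0$ of $b$ is $O(N\tau^2)$.

Let $I^2$ be the Dirichlet energy of $b$ on the cell. We have the Poincaré inequality
$$\|b-b_0\|_{L^2(g_0)}\le CN^{-1/2}I.$$
To see this, note that $g_0$ is uniformly equivalent to $|dx|^2$. A function on $\varepsilon<r<2\varepsilon$ extends into the disc with comparable Dirichlet energy, so we may use the Poincaré inequality on $\mathbb R^2/\Lambda$.

Multiply (10) by $b-b_0$ and integrate. In the $\cos2\theta$ term, integrate by parts in $\theta$. The neck has length $O(N)$ in $t$, so this term is at most
$$C\tau^2\int|\partial_\theta b|\,dt\,d\theta\le C\sqrt N\tau^2I.$$
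In the last term, use $b=\tilde O(\tau^2)$. The result is
$$I^2\le CN^{-1}I^2+C\sqrt N\tau^2I+\tilde O(\tau^5).$$
Hence $I\le C\sqrt N\tau^2$. By conformal invariance and the bound on $b_0$, on each cell
$$\|\hat\nabla b\|_{L^2(\hat g)}+\|\rho b\|_{L^2(\hat g)}\le C\sqrt N\tau^2.$$

Let $b_1$ be the mean of $b$ on a $\hat g$-ball of small fixed radius. On that ball, $\rho|b_1|$ and $\|b-b_1\|_{L^2(\hat g)}$ are at most $C\sqrt N\tau^2$. Also $P_2(b-b_1)=O(\tau^2)$ in $C^{0,1/2}$. Interior estimates give (9).

**Step 4: curvature.** Let $W=X-X_0$. Then $W=b\,\mathbf n+\tilde O(\tau^3)$ in $C^2(\hat g)$, and $|\hat\nabla\mathbf n|+|\hat\nabla^2\mathbf n|\le C\rho$. Using (9), and now measuring with $g$, we have
$$|\nabla W|\le C\sqrt N\frac{\tau^2}\rho,\qquad|\nabla^2W|\le C\sqrt N\frac{\tau^2}{\rho^2},\qquad|\nabla^2X_0|\le C\Big(1+\frac\tau{\rho^2}\Big)\le\frac C\rho .$$
So the second fundamental forms of $X$ and $X_0$ in $\mathbb R^5$ differ by at most $C\sqrt N\tau^2/\rho^2$. Their metrics differ by at most $C\sqrt N\tau^2/\rho$. The Gauss equation gives
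$$|K-K_0|\le C\Big(1+\frac\tau{\rho^2}\Big)\sqrt N\frac{\tau^2}{\rho^2}=C\sqrt N(\rho^2+\tau)\frac{\tau^2}{\rho^4}\le\frac C{\sqrt N}\frac{\tau^2}{\rho^4}.$$
Lemma 2(d) completes the proof. ∎

**Remark.** This already gives every large genus. Let $m=\lfloor\sqrt N\rfloor$, and let $\Lambda^*$ be spanned by $\sqrt2(m,1)$ and $\sqrt2(N-m^2,-m)$. It has index $N$ in $\sqrt2\mathbb Z^2$ and a basis of length $O(\sqrt N)$. So the shapes of the lattices $\Lambda$ stay in a compact set.

## 6. Nearly hexagonal lattices

The next lemma is a quantitative form of Tkachenko's theorem. The reduction to Weierstrass functions is his idea [T]; we give a complete proof.

**Lemma 6.** There are $c_1\in(0,1)$ and a compact neighbourhood $\mathcal K_{\rm hex}$ of the hexagonal shape with the following property. If $\Lambda$ has shape in $\mathcal K_{\rm hex}$ and $N$ is large, then
$$(1-c_1)\,\mu\frac{(k\cdot\xi)^2}{|k|^2}+E_k\xi\cdot\xi\ge c_1|k|^2|\xi|^2\qquad(k\in\mathfrak B\setminus0,\ \xi\in\mathbb R^2).$$

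*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Rotate and dilate so that $\Lambda$ is close to $\mathbb Z+e^{i\pi/3}\mathbb Z$. This preserves the form of the inequality and replaces $\lambda=2$ by $\lambda=O(1/N)$.

First let $\Lambda=\mathbb Z+e^{i\pi/3}\mathbb Z$ and $\lambda=0$. Put
$$\omega=\mu/2=2\pi/\sqrt3,\qquad\kappa=ik/\mu,\qquad s=|\kappa|^2 .$$
Since $\Lambda^*=-i\mu\Lambda$, we have $s\le\frac13$ on $\mathfrak B$. We work on the larger set $0<s\le0.34$.

The function $\hat G=G_{k,0}-\mu e^{ik\cdot x}/|k|^2$ satisfies $\Delta\hat G=2\pi\delta^k$. The real matrix
$$\mathcal M=\mu\frac{k\otimes k}{|k|^2}+E_k=D^2(\hat G-G_{0,0})(0)$$
has trace $\mu$. Its eigenvalues are therefore $\omega\pm2|\partial^2(\hat G-G_{0,0})(0)|$, where $\partial=\frac12(\partial_1-i\partial_2)$.

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$. Hexagonal symmetry and Legendre's relation give $\zeta(x+p)=\zeta(x)+\omega\bar p$ for $p\in\Lambda$. Hence
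$$2\partial G_{0,0}=\zeta(x)-\omega\bar x,\qquad2\partial\hat G=\frac{\sigma(x+\kappa)}{\sigma(x)\sigma(\kappa)}e^{-\omega\bar\kappa x}.$$
In the first identity, both sides are odd and periodic, and have the same $\bar\partial$-derivative. In the second, both sides are meromorphic, with the same principal parts and the same nontrivial multipliers $e^{ik\cdot p}$.

Put $Z=\zeta(\kappa)-\omega\bar\kappa$. Near $0$,
$$2\partial\hat G=\frac1x+Z+\frac{Z^2-\wp(\kappa)}2\,x+O(x^2).$$
So the least eigenvalue of $\mathcal M$ is $\omega-\frac12|\wp(\kappa)-Z^2|$.

Let $a_j=\sum_{p\ne0}p^{-6j}$; the other Eisenstein sums vanish by symmetry. The Laurent series of $\zeta$ and $\wp$ give
$$\kappa^2(\wp(\kappa)-Z^2)=2\omega s-\omega^2s^2+\sum_{j\ge1}(6j+1-2\omega s)a_j\kappa^{6j}-\Big(\sum_{j\ge1}a_j\kappa^{6j}\Big)^2 .$$
The $m$-th hexagonal shell of $\Lambda$ has $6m$ points, each of modulus at least $m\sqrt3/2$. The first shell lies on the unit circle. Therefore
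$$|a_j|\le6+\frac{128}9\sum_{m\ge2}m^{-5}<6.6.$$
Since $\omega s<2$, it follows that
$$|\wp(\kappa)-Z^2|\le2\omega-\omega^2s+s\Big[6.6\,s(7-2\omega s)+6.6\sum_{j\ge2}(6j+1)s^{3j-2}+\frac{6.6^2s^4}{(1-s^3)^2}\Big].$$
The three terms in brackets increase on $[0,0.34]$. At $s=0.34$ they are less than $10.2$, $1.3$ and $0.7$, respectively. Since $\omega^2=4\pi^2/3>13.1$, we conclude that $\mathcal M\ge0.45\,s\,I=c|k|^2I$.

As $|E_k|\le C|k|^2$, for small $c_1$ we have $(1-2c_1)\mathcal M+2c_1E_k\ge2c_1|k|^2I$. This is the required inequality with $2c_1$ in place of $c_1$.

Finally, by the proof of Lemma 1, $E_k$ is smooth in $(\Lambda,k,\lambda)$ and vanishes to second order at $k=0$. A small change of $(\Lambda,\lambda)$ therefore changes $E_k$ by $o(1)|k|^2$. It changes $\mu$ by a factor $1+o(1)$ and keeps $\mathfrak B$ inside the disc considered above. The lemma follows. ∎

## 7. Nondegeneracy

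**Proposition 7.** Suppose $\Lambda$ has shape in $\mathcal K_{\rm hex}$ and $N$ is large. Then, for every $n\ge4$, each Jacobi field of $X(M)\subset\mathbb S^n$ is the normal part of a Killing field.

*Proof.* The surface spans $\mathbb R^5$: it is close to the Clifford torus, it is invariant under $x_5\mapsto-x_5$, and $x_5\not\equiv0$ on it. A Killing field tangent to it must vanish on it, because the genus is at least two. So $\mathfrak{so}(5)$ provides ten independent Jacobi fields. For $n=4$ it suffices to show that the nullity is at most ten.

**Step 1: reduction to sliding modes.** Project $(\nu,\mathbf n)$ to the normal bundle of $X$ and orthonormalise. This gives an equivariant frame that differs from the old one by $\tilde O(\tau^2/\rho)$, locally in $C^{3,1/2}$. Write complexified normal fields as pairs $(u,b)$ in this frame.

The Jacobi operator $J_X$ of $X$ satisfies $\rho^2J_X=\operatorname{diag}(P_1,P_2)+\tilde O(\tau)$ as a map $C^{2,1/2}\to C^{0,1/2}$. Call $(u,b)$ pure if $u,b$ are pure with the same momentum and parity. For such pairs, Lemma 4 gives
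$$\|u\|_2+\|b\|_2=\tilde O\big(\|\rho^2J_X(u,b)\|_0+[u]+[b]\big),\tag{11}$$
where $[u]$ refers to $P_1$ and $[b]$ to $P_2$.

Let $\mathcal J_0\subset\ker J_X$ be defined by $\Pi_2(u_{\rm odd})=\Pi_4(b_{\rm even})=0$. It has codimension at most eight. It is invariant under $L$ and the exchange of sheets, so it is spanned by pure fields.

By (11), its odd elements vanish, and an even element of given momentum is determined by $\mathbf m(u)\in\mathbb C^2$. Momentum $0$ therefore contributes at most two dimensions. It remains to show that $\mathbf m(u)=0$ for every even $V=(u,b)\in\mathcal J_0$ of momentum $k\ne0$.

**Step 2: subtracting translations.** For $a\in\mathbb R^2$, let $\Xi_a$ be the normal part along $X$ of the Killing field that translates $y$ in the direction $a$. Extend linearly to $a\in\mathbb C^2$. Then
$$J_X\Xi_a=0,\qquad \Xi_a=(a\cdot\nu_h,0)+\tilde O(\tau^2/\rho)|a|.$$
We have $\nu_h=-e_\theta$ on the waists, and $\nu_h=-\tau\nabla\Phi+\tilde O(\tau^3)$ on $r\ge d$.

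Let $\chi_p$ be the cutoff $\chi(r/2)$ on the neck at $p$, extended by zero. Put
$$F_{p,a}=2\nabla\chi_p\cdot\nabla(a\cdot\nabla\Phi)+(\Delta\chi_p)\,a\cdot\nabla\Phi .$$
The field $J_X(\chi_p\Xi_a)$ is supported in $d\le|x-p|\le2d$, and there
$$J_X(\chi_p\Xi_a)=(-\tau F_{p,a},0)+\tilde O(\tau^2)|a| .\tag{12}$$

Now take $a=-\mathbf m(u)$, and define an even pure pair $(w,w')$ by
$$V=\sum_{p\in L}e^{ik\cdot p}\chi_p\Xi_a+\tau(w,w').$$
By the choice of $a$ and the definition of $\mathcal J_0$, we have $|\mathbf m(w)|+\Pi_4(w')=\tilde O(|a|)$. So (11) and (12) give $\|w\|_2+\|w'\|_2=\tilde O(|a|)$. It follows that
$$P_1w=\rho^2\sum_pe^{ik\cdot p}F_{p,a}+\tilde O(\tau)|a| .$$

Apply Lemma 3 to $w$. Here $B=-A$ and $\eta=\tilde O(\tau^{1/4})|a|$. Write $\approx$ for equality up to $\tilde O(\tau^{1/4})|a|$. The function
$$U=\tilde w-\sum_pe^{ik\cdot p}\chi_p\,a\cdot\nabla\Phi$$
satisfies the hypothesis of (7) with $\lambda=2$. Hence, on $|x|\le2d$,
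$$U\approx A\Phi-a\cdot\nabla\Phi+\psi,\qquad\psi=\beta e^{ik\cdot x}-\frac{\mu A}2+AS_k-a\cdot\nabla S_k .$$
The function $\psi$ is smooth, and the second relation in (7) says that $(\Delta+2)\psi\approx0$. Letting $x\to0$ gives
$$\psi(0)\approx-A.\tag{13}$$

**Step 3: the force condition.** Let $e\in\mathbb R^2$ be a unit vector. By self-adjointness, $\int_M\langle V,J_X(\chi_0\Xi_e)\rangle=0$. On the support of the integrand, $u=\tau U+\tilde O(\tau^2)|a|$ and $b=\tilde O(\tau)|a|$. Thus (12) gives
$$\int UF_{0,e}\,dx\approx0 .$$

On $\mathbb R^2/\Lambda$ we have $F_{0,e}=-(\Delta+2)\big((1-\chi_0)\partial_e\Phi\big)$, and $(1-\chi_0)\partial_e\Phi$ vanishes near $0$. The function $A\Phi-a\cdot\nabla\Phi$ is periodic and is annihilated by $\Delta+2$ away from $0$. So it contributes nothing to the integral.

As distributions, $F_{0,e}=(\Delta+2)(\chi_0\partial_e\Phi)-2\pi\partial_e\delta_0$. Hence $\int\psi F_{0,e}\,dx\approx2\pi\partial_e\psi(0)$, and we conclude that
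$$\nabla\psi(0)\approx0.\tag{14}$$

**Step 4: the reduced matrix.** Put $\xi=ia$ and $\varpi=\mu/2-1-S_k(0)=\mu/2+O(1)$. Equations (7), (13) and (14) become
$$(2-|k|^2)\beta\approx\mu(A-k\cdot\xi),\qquad\varpi A\approx\beta-\alpha_k\cdot\xi,\qquad\beta k+A\alpha_k+E_k\xi\approx0 .$$
Set $\tilde k=k+\alpha_k/\varpi$. Eliminating $A$ and $\beta$ gives $\mathcal D\xi\approx0$, where
$$\mathcal D=\frac{\mu\,\tilde k\otimes\tilde k}{|k|^2-2+\mu/\varpi}-\frac{\alpha_k\otimes\alpha_k}\varpi+E_k .$$
This matrix is real and symmetric. Since $|k|^2\ge2$, the first denominator is $|k|^2(1+O(1/N))$.

Lemma 1(b) gives $|\tilde k-k|\le C|k|/N$. So for real $v$,
$$(\tilde k\cdot v)^2\ge(1-c_1/2)(k\cdot v)^2-CN^{-2}|k|^2|v|^2.$$
By Lemma 6,
$$\mathcal Dv\cdot v\ge(1-c_1)\mu\frac{(k\cdot v)^2}{|k|^2}+E_kv\cdot v-\frac CN|k|^2|v|^2\ge\frac{c_1}2|k|^2|v|^2\ge c_1|v|^2 .$$
Thus $|a|=\tilde O(\tau^{1/4})|a|$, which forces $a=0$. The nullity in $\mathbb S^4$ is ten.

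**Step 5: higher dimensions.** In $\mathbb S^n$, the Jacobi operator is the direct sum of $J_X$ and $n-4$ copies of $\Delta_X+2$. We have $\rho^2(\Delta_X+2)=P_3+\tilde O(\tau)$. Decompose the kernel into pure functions and apply Lemma 4. The even part has dimension at most four, and the odd part at most one. So the kernel is spanned by the five coordinate functions. The corresponding Jacobi fields $x_ie_j$, with $i\le5<j$, are restrictions of Killing fields. ∎

## 8. Proofs of the theorems

We use the equidistribution of Hecke points [COU, CU] in the following form.

> For a fixed planar lattice, the shapes of its sublattices of index $N$, counted with multiplicity, become equidistributed in $SL_2(\mathbb Z)\backslash\mathbb H$ with respect to normalised hyperbolic area as $N\to\infty$.

**Proof of Theorem A.** Let $N=\gamma-1$. The map $\Lambda\mapsto N\Lambda$ is a shape-preserving bijection from superlattices to sublattices of $\Lambda_0$ of index $N$. There are $\sum_{j\mid N}j\ge N$ of these. So for large $N$, at least $cN$ superlattices have shape in $\mathcal K_{\rm hex}$. By Propositions 5 and 7 and by (1), each gives a surface $\Sigma_\Lambda$ of genus $\gamma$ with properties 1–3.

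It remains to count congruence classes. Suppose $\mathcal R\in O(5)$ maps $\Sigma_\Lambda$ to $\Sigma_{\Lambda'}$. By (1), the two neck sizes are comparable; let $\tau$ be one of them.

Both surfaces are within Hausdorff distance $\tilde O(\tau)$ of $f(T)$. Hence $\mathcal R$ is within $\tilde O(\tau)$ of the stabiliser of $f(T)$. This follows from compactness of $O(5)$, since a Killing field not tangent to $f(T)$ moves it at nonzero speed. Elements of the stabiliser act on $T$ by $x\mapsto Dx+v$, where $D$ is one of the eight symmetries of the square.

Since $|K|\asymp\tau^2/\rho^4$, the set $\{|K|\ge1/\tau\}$ in $\Sigma_\Lambda$ is within Hausdorff distance $O(\tau^{3/4})$ of $f(L)$. The same holds for $\Sigma_{\Lambda'}$ and $L'=\Lambda'/\Lambda_0$. So some $DL+v$ is within $O(\tau^{3/4})$ of $L'$. Because $0\in L$ and $L'$ is a group, $DL$ is also within $O(\tau^{3/4})$ of $L'$.

Both $DL$ and $L'$ lie in $N^{-1}\Lambda_0/\Lambda_0$, so they are equal. Each congruence class therefore arises from at most eight lattices. ∎

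**Proof of Theorem B.** We use the standard perturbation argument for a nondegenerate critical manifold (compare White [W]). Fix a surface from Theorem A, with inclusion $X:\Sigma\to\mathbb S^n$ and Jacobi operator $J$. Constants may now depend on $\Sigma$ and $n$.

For a small normal field $V$, put $X_V=(X+V)/|X+V|$. For a metric $\mathbf g$ on $\mathbb S^n$, let $\mathcal N(\mathbf g,V)$ be the $L^2(\Sigma)$-gradient of $V\mapsto\operatorname{Area}_{\mathbf g}(X_V)$. This is a $C^1$ map $C^3\times C^{2,1/2}\to C^{0,1/2}$. At the round metric and $V=0$ it vanishes, and its $V$-derivative is $-J$. For $\mathbf g$ near the round metric, the implicit function theorem gives a small $V(\mathbf g)\perp\ker J$, of class $C^1$ in $\mathbf g$, such that
$$\mathcal N(\mathbf g,V(\mathbf g))\in\ker J .$$

Let $\mathbf g$ be smooth and $\delta$-close to the round metric in $C^4$. The function
$$\mathcal R\mapsto\operatorname{Area}_{\mathbf g}\big(\mathcal R\,X_{V(\mathcal R^*\mathbf g)}\big)$$
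attains a maximum on $SO(n+1)$. After rotating $\mathbf g$, we may assume that it does so at the identity.

Write $\mathcal N=\mathcal N(\mathbf g,V(\mathbf g))$. By property 3, $\mathcal N=(\mathcal AX)^\perp$ for some $\mathcal A\in\mathfrak{so}(n+1)$ with $|\mathcal A|\le C\|\mathcal N\|_{L^2}$.

Differentiate along $\mathcal R=e^{s\mathcal A}$. Rotations preserve the round metric, so the derivative of $\mathcal R^*\mathbf g$ is $O(\delta|\mathcal A|)$ in $C^3$. Up to a tangential field, the velocity of the resulting family of surfaces is therefore that of $X_{V(\mathbf g)+sV'}$, where $V'=\mathcal N+O(\delta|\mathcal A|)$. At the maximum,
$$0=\int_\Sigma\langle\mathcal N,V'\rangle\ge(1-C\delta)\|\mathcal N\|_{L^2}^2 .$$
For small $\delta$ this gives $\mathcal N=0$, so $X_{V(\mathbf g)}$ is $\mathbf g$-minimal.

As $\delta\to0$, this surface converges to $X$ in $C^2$ and $\mathbf g$ converges to the round metric in $C^2$. For small $\delta$ it is therefore embedded and, by the Gauss equation, negatively curved. ∎
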